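# A short proof of Williams' conjecture and of the universal properties of Karoubi–Grothendieck–Witt theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of *Hermitian K-theory for stable ∞-categories IV*. The key observation is that Ranicki's decoration operator, applied without any nil-term correction, lowers the truncation degree of every functor. Its telescope therefore cannot distinguish connective from non-connective K-theory. The proof needs no Bass–Heller–Swan theorem, no hermitian suspension category and no localisation theory for ∞-operads.

## 1. Introduction

Let $\mathcal P$ be the symmetric monoidal ∞-category of Poincaré ∞-categories. For $\mathcal C\in\mathcal P$, write $\mathrm{Pn}(\mathcal C)$ for its space of Poincaré objects, $\mathcal C^\natural$ for its idempotent completion, and $\mathcal C_{S^1}$ for the colimit of the constant $S^1$-diagram on $\mathcal C$. For a functor $F\colon\mathcal P\to\mathrm{Sp}$, put

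$$TF(\mathcal C)=\operatorname{fib}\big(F(\mathcal C)\to F(\mathcal C_{S^1})\big),$$

using the base point of $S^1$. Since $F(\mathcal C)\simeq\operatorname{fib}(F(\mathcal C)\to S^1_+\otimes F(\mathcal C))$, the assembly map $S^1_+\otimes F(\mathcal C)\to F(\mathcal C_{S^1})$ induces a transformation $\eta\colon F\to TF$. Set

$$T^\infty F=\operatorname{colim}(F\to TF\to T^2F\to\cdots),\qquad L^{\langle-\infty\rangle}=T^\infty L .$$

This is the ultimately decorated L-theory of [IV, §3.1]. The operator used there has an extra correction term, which is zero if $F$ vanishes on hyperbolic categories. This holds for $L$, and then for every $T^nL$, because $\mathrm{Hyp}$ preserves colimits.

The Karoubi–Grothendieck–Witt functor $\mathbb{GW}$ is defined in [IV] as the unique Karoubi-localising functor with $\Omega^\infty\mathbb{GW}\simeq\Omega^\infty GW((-)^\natural)$. We prove its existence and uniqueness along with the theorem. Write $\mathbb K$ for non-connective K-theory.

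**Theorem** ([IV, Main Theorem]). *There is a natural fibre sequence*

$$\mathbb K(\mathcal C)_{hC_2}\xrightarrow{\ \mathrm{hyp}\ }\mathbb{GW}(\mathcal C)\xrightarrow{\ \mathrm{bord}\ }L^{\langle-\infty\rangle}(\mathcal C),\qquad \mathcal C\in\mathcal P .$$

*Moreover:*

*(i) $\mathbb{GW}$ is the initial Karoubi-localising functor $\mathcal P\to\mathrm{Sp}$ under $\mathbb S[\mathrm{Pn}]$, and $L^{\langle-\infty\rangle}$ is the initial one that is also bordism invariant.*

*(ii) $\mathbb{GW}$ underlies the initial lax symmetric monoidal Karoubi-localising functor $\mathcal P\to\mathrm{Sp}$, and $L^{\langle-\infty\rangle}$ underlies the initial one that is also bordism invariant.*

No accessibility condition is imposed on the functors.

### Previous work

Lower L-theory is due to Ranicki [R2], building on Shaneson's splitting [Sh]. Karoubi–Grothendieck–Witt spectra go back to Karoubi and Schlichting; see [S2]. Williams [W] conjectured the fibre sequence for group rings in which 2 is invertible.

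The theorem is due to Calmès, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle [IV]. I know of no proof outside that paper. Its argument has four stages.

1. It proves hermitian cofinality and deloops $\Omega^\infty GW((-)^\natural)$ using Poincaré categories of lattices and Tate objects.
2. It proves a circle decomposition theorem for all Verdier-localising functors, including nil terms and the effect of idempotent completion.
3. It deduces Williams' conjecture from stage 2 in two ways. One computes the decoration tower of $K$. The other uses a general theory of Karoubi approximation by Day cotensors.
4. It obtains (ii) from a theory of localisations of ∞-operads, developed in an appendix.

### What is new

The contribution of this paper is the proof, which makes three simplifications.

* **A degree argument replaces stage 3 and most of stage 2.** The spectrum $\Sigma TF(\mathcal C)$ is a retract of a value of $F$, so $T^\infty$ kills every functor that is bounded above. In particular it kills $\mathbb K/K$. We therefore never compute the K-theory of $\mathcal C_{S^1}$. The circle enters only for functors that are both Karoubi-localising and bordism invariant, where nil terms and idempotent completions play no role.
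* **No hermitian delooping is constructed.** We obtain $\mathbb{GW}$ as the pullback $L^{\langle-\infty\rangle}\times_{\mathbb K^{tC_2}}\mathbb K^{hC_2}$. Its universal property and its uniqueness follow from the same degree argument. Cofinality reduces to computing one group $L_0$.
* **Part (ii) follows from (i) by killing one object** in an ordinary presentably symmetric monoidal ∞-category.

Several ingredients are borrowed ideas, and all of these are proved here. Lemma 3 is a form of the Rothenberg sequence [R1, 1.10.1]. Lemma 4 uses the Kronecker quiver argument of [IV, §2.2], in the bordism invariant case, which is noted there to be easier. Lemma 2 is the usual Calkin category swindle [BGT1]. The use of Day convolution follows [BGT2].

No result of [IV] is used. We do not reprove its further results, such as the general circle decomposition theorem.

## 2. Published results that we use

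Apart from standard higher algebra, we use the following facts from [I], [II] and ordinary K-theory.

**(F1) Poincaré categories** [I, §§1.1, 2.2, 2.3, 6.1, 7.2]. Write $Q$ for the Poincaré structure of $\mathcal C$, $D$ for its duality, $B(x,y)=\hom(x,Dy)$ for its bilinear part and $\Lambda$ for its linear part. The functor $\Lambda$ is exact, and there is a fibre sequence $B(x,x)_{hC_2}\to Q(x)\to\Lambda(x)$.

Call a Poincaré functor an *embedding* if it is fully faithful and an equivalence on $Q$. Equivalently, it is fully faithful and an equivalence on $\Lambda$. A Karoubi equivalence is an embedding with dense image.

The category $\mathcal P$ is cocomplete. Its inclusion into the category $\mathrm{Cat}^h$ of hermitian categories is conservative and preserves colimits. The functor $\mathrm{Hyp}\colon\mathrm{Cat}^{\rm ex}\to\mathcal P$ is both left and right adjoint to the forgetful functor $U$. The category $\mathrm{Hyp}\,\mathcal A$ has underlying category $\mathcal A\times\mathcal A^{\rm op}$ and zero linear part.

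The category $\mathrm{Met}(\mathcal C)$ consists of arrows $w\to x$, with duality

$$D(w\to x)=\big(\operatorname{fib}(Dx\to Dw)\to Dx\big).$$

Its Poincaré objects are Poincaré objects $x$ with a Lagrangian $w\to x$.

**(F2) Tensors** [I, §§6.4–6.6]. For a small ∞-category $X$ there is a hermitian category $\mathcal C_X$ such that hermitian functors $\mathcal C_X\to\mathcal E$ correspond to functors $X\to\mathrm{Fun}^h(\mathcal C,\mathcal E)$. In particular, $X\mapsto\mathcal C_X$ preserves colimits. Equivalences in $\mathrm{Fun}^h(\mathcal C,\mathcal E)$ are detected on underlying exact functors.

Suppose $X$ is strongly finite, for example free on a finite acyclic quiver. Then

$$\mathcal C_X=\mathrm{Fun}(X^{\rm op},\mathcal C),\qquad Q_X(\varphi)=\operatorname{colim}_{i\in X}Q(\varphi(i)).$$

The functor induced by $\{i\}\to X$ sends $x$ to the diagram $x_i\colon j\mapsto x^{X(i,j)}$.

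Tensors with face posets of finite simplicial complexes are Poincaré, and simplicial maps induce Poincaré functors. We use this only for $\partial\Delta^1\to\Delta^1\to\Delta^0$.

**(F3) Tensor products** [I, §§4.1, 5.1, 5.2, 6.2, 7.5]. The monoidal structure on $\mathcal P$ is closed, and its unit corepresents $\mathrm{Pn}$. The objects $x\otimes y$ generate $\mathcal C\otimes\mathcal C'$ as a stable category, and naturally

$$\hom(x\otimes y,x'\otimes y')\simeq\hom(x,x')\otimes\hom(y,y'),\qquad \Lambda(x\otimes y)\simeq\Lambda(x)\otimes\Lambda(y).$$

Also $\mathcal C\otimes\mathrm{Hyp}\,\mathcal A\simeq\mathrm{Hyp}(U\mathcal C\otimes\mathcal A)$.

**(F4) Localising functors** [II, §1]. For $F\colon\mathcal P\to\mathrm{Sp}$ the following are equivalent:

* $F$ is Karoubi-localising.
* $F$ is Verdier-localising and inverts Karoubi equivalences.
* $F$ inverts Karoubi equivalences and sends the cofibre sequence $\mathcal C\to\mathcal C'\to\mathcal C'/\mathcal C$ of every embedding to a fibre sequence.

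Such functors are closed under limits and colimits. Verdier-localising functors are additive. Additive functors preserve finite products, and they preserve pullbacks along split Poincaré–Verdier projections, such as the target functor $\mathrm{Met}(\mathcal C)\to\mathcal C$. The same terminology applies on $\mathrm{Cat}^{\rm ex}$. Precomposition with $U$ or $\mathrm{Hyp}$ preserves Karoubi-localising functors.

**(F5) Bordism invariance** [II, §3]. An additive functor $F\colon\mathcal P\to\mathrm{Sp}$ is bordism invariant if and only if it vanishes on all $\mathrm{Hyp}\,\mathcal A$, or equivalently on all $\mathrm{Met}(\mathcal C)$. In that case $F(\mathcal C,\Sigma^nQ)\simeq\Sigma^nF(\mathcal C,Q)$, naturally in $F$.

For any additive $F$, the functor $F^{\rm hyp}=F\circ\mathrm{Hyp}\circ U$ has a $C_2$-action, and there are natural maps

$$(F^{\rm hyp})_{hC_2}\xrightarrow{\ \mathrm{hyp}\ }F\xrightarrow{\ \mathrm{fgt}\ }(F^{\rm hyp})^{hC_2}.$$

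The fibre of $\mathrm{fgt}$ is bordism invariant. The cofibre $F^{\rm bord}$ of $\mathrm{hyp}$ is the initial bordism invariant additive functor under $F$.

**(F6) GW and L** [II, §4]. The functors $K$, $GW$ and $L$ are Verdier-localising, and $GW^{\rm hyp}\simeq K$ equivariantly for the duality action. The inclusion of the first factor induces an equivalence $C_{2+}\otimes K(\mathcal A)\simeq K(\mathrm{Hyp}\,\mathcal A)$.

The functor $GW$ is the initial additive functor under $\mathbb S[\mathrm{Pn}]$, and $L\simeq GW^{\rm bord}$. The functor $\Omega^\infty GW$ is the initial group-like additive space-valued functor under $\mathrm{Pn}$. Finally,

$$GW\simeq L\times_{K^{tC_2}}K^{hC_2}$$

for a natural map $\Xi\colon L\to K^{tC_2}$. The class of a Poincaré object $(x,q)$ in $GW_0$ projects to its class in $L_0$ and to a lift of $[x]\in K_0$. Every element of $L_0$ is the class of a Poincaré object.

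**(F7) K-theory.** For a dense inclusion $\mathcal A\subset\mathcal A'$ of stable categories, $K_n(\mathcal A)\to K_n(\mathcal A')$ is bijective for $n>0$ and injective for $n=0$. An object of $\mathcal A'$ lies in $\mathcal A$ if and only if its class lies in $K_0(\mathcal A)$. See [Th, 2.1], [TT, 1.10.1] and [HLS].

There is a Karoubi-localising functor $\mathbb K$ on $\mathrm{Cat}^{\rm ex}$ with a map $K\to\mathbb K$ that is a connective cover on idempotent complete categories [S1], [BGT1, §9].

## 3. The degree argument

Call a spectrum-valued functor *$m$-truncated* if all its values have $\pi_i=0$ for $i>m$. Call it *bounded above* if it is $m$-truncated for some $m$. Write $\operatorname{nat}$ for the spectrum of natural transformations.

**Lemma 1.** *Let $\mathcal F$ be a full subcategory of a category of spectrum-valued functors, closed under shifts and colimits. Let $S$ be an endofunctor of $\mathcal F$ with a transformation $\eta\colon\mathrm{id}\to S$. Suppose that $S$ takes $m$-truncated functors to $(m-1)$-truncated functors, for every $m$. If $M\in\mathcal F$ is bounded above, then:*

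*(a) $S^\infty M:=\operatorname{colim}_nS^nM$ is zero;*

*(b) $\operatorname{nat}(M,G)=0$ for every $G\in\mathcal F$ such that $\eta_G$ is an equivalence.*

*The hypothesis holds for $S=T$ on $\mathrm{Fun}(\mathcal P,\mathrm{Sp})$.*

*Proof.* If $M$ is $m$-truncated, then $S^nM$ is $(m-n)$-truncated. This gives (a).

For (b), let $f\colon\Sigma^kM\to G$ be any map. By naturality, its composite with the equivalence $G\to S^\infty G$ factors through $S^\infty\Sigma^kM=0$. So $f$ is null.

Finally, $\mathcal C\to\mathcal C_{S^1}$ has a retraction. Hence $\Sigma TF(\mathcal C)$ is a retract of $F(\mathcal C_{S^1})$, which proves the last assertion. ∎

**Lemma 2.** *Let $M,G\colon\mathrm{Cat}^{\rm ex}\to\mathrm{Sp}$. If $M$ is bounded above and preserves finite products, and $G$ is Karoubi-localising, then $\operatorname{nat}(M,G)=0$.*

*Proof.* Let $\widehat{\mathcal A}$ be the category of $\omega_1$-compact objects of $\mathrm{Ind}(\mathcal A)$. On the category of functors that preserve finite products, define

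$$SF(\mathcal A)=\operatorname{fib}\big(F(\widehat{\mathcal A})\to F(\widehat{\mathcal A}/\mathcal A)\big),$$

with $\eta$ induced by $\mathcal A\subset\widehat{\mathcal A}$. Then $\eta_G$ is an equivalence.

The category $\widehat{\mathcal A}$ has countable sums, so $F(\widehat{\mathcal A})=0$ by the Eilenberg swindle. Thus $SF(\mathcal A)\simeq\Omega F(\widehat{\mathcal A}/\mathcal A)$, and Lemma 1 applies. ∎

## 4. Two hermitian computations

**Lemma 3.** *The functor $\Phi=\operatorname{fib}(\Xi\colon L\to K^{tC_2})$ is Karoubi-localising and bordism invariant.*

*Proof.* By (F6), $\Phi$ is Verdier-localising and bordism invariant. It remains to show that it inverts a Karoubi equivalence $\mathcal C\subset\mathcal C'$. Put

$$\mathcal E=\mathrm{Met}(\mathcal C')\times_{\mathcal C'}\mathcal C=\{\,w\to x : w\in\mathcal C',\ x\in\mathcal C\,\}.$$

By (F4) and (F5), $\Phi(\mathcal E)$ is the fibre of $\Phi(\mathcal C)\to\Phi(\mathcal C')$. So we must show that $\Xi$ is an equivalence at $\mathcal E$. The construction of $\mathcal E$ commutes with shifting the Poincaré structure. By (F5) it therefore suffices to show that $\Xi$ is bijective on $\pi_0$, for every Karoubi equivalence.

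The subcategory $\mathrm{Met}(\mathcal C)\subset\mathcal E$ is dense. Taking source and target gives $K_0(\mathcal E)=K_0(\mathcal C')\oplus K_0(\mathcal C)$ and $K_0(\mathrm{Met}\,\mathcal C)=K_0(\mathcal C)^2$. By (F7), the cofibre of $K(\mathrm{Met}\,\mathcal C)\to K(\mathcal E)$ is then the Eilenberg–Mac Lane spectrum of

$$A=K_0(\mathcal C')/K_0(\mathcal C).$$

By (F1), the induced involution on $A$ is $a\mapsto-Da$. Since $K(\mathrm{Met}\,\mathcal C)^{tC_2}=0$, the map $\pi_0\Xi$ becomes

$$L_0(\mathcal E)\longrightarrow\widehat H^0(C_2;A)=\frac{\{a\in A: a+Da=0\}}{\{b-Db: b\in A\}}.$$

By (F6), it sends a Poincaré object with underlying arrow $w\to x$ to $[w]$.

*Surjectivity.* Let $a+Da=0$, and choose $w\in\mathcal C'$ with class $a$. Then $w\oplus Dw$ lies in $\mathcal C$ by (F7). The hyperbolic form on $w\oplus Dw$, with its Lagrangian $w$, is a Poincaré object of $\mathcal E$ that maps to $a$.

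*Injectivity.* Suppose a Poincaré object on $w\to x$ has $[w]=b-Db$ in $A$. Choose $v\in\mathcal C'$ with class $-b$, and add the hyperbolic Poincaré object on $(v\to0)\in\mathcal E$. This does not change the class in $L_0(\mathcal E)$, and it makes $[w]$ zero in $A$. By (F7) the new Poincaré object lies in $\mathrm{Met}(\mathcal C)$, and $L_0(\mathrm{Met}\,\mathcal C)=0$. ∎

**Lemma 4.** *If $G\colon\mathcal P\to\mathrm{Sp}$ is Karoubi-localising and bordism invariant, then $\eta\colon G\to TG$ is an equivalence.*

*Proof.* Let $J=(1\leftarrow0\to1')$ be the face poset of $\Delta^1$, and let $I=(0\rightrightarrows1)$. In each, call the two non-identity arrows $\alpha^+$ and $\alpha^-$. Inverting them gives the spaces $|J|=*$ and $|I|=S^1$. Consider the following diagram and its tensor with $\mathcal C$:

$$
\begin{array}{ccccc}
\{1,1'\}&\to&J&\to&*\\
\downarrow&&\downarrow&&\downarrow\\
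{*}&\to&I&\to&S^1
\end{array}
\qquad\qquad
\begin{array}{ccccc}
\mathcal C\oplus\mathcal C&\to&\mathcal C_J&\to&\mathcal C\\
\downarrow&&\downarrow&&\downarrow\\
\mathcal C&\to&\mathcal C_I&\to&\mathcal C_{S^1}.
\end{array}
$$

In the first diagram the left and outer squares are pushouts, hence so is the right square. So the second diagram consists of pushouts in $\mathrm{Cat}^h$. Its top row and left vertical map lie in $\mathcal P$ by (F2). By (F1), the whole diagram lies in $\mathcal P$ and consists of pushouts there.

The left horizontal functors are $(x,y)\mapsto(x\to0\leftarrow y)$ and $x\mapsto(x\rightrightarrows0)$. They are embeddings by the formula for $Q_X$, and they have the same cofibre. Hence $G$ sends the left square to a pushout.

We claim that $G$ inverts both right horizontal maps. Granting this, $G$ sends the outer square to a pushout. The assembly map $Y_+\otimes G(\mathcal C)\to G(\mathcal C_Y)$ is an equivalence for $Y=*$ and $Y=\{1,1'\}$. It is therefore an equivalence for $Y=S^1$, which proves the lemma.

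To prove the claim, let $X$ be $J$ or $I$. For $x\in\mathcal C$, let $n^\pm(x)\in\mathcal C_X$ be the fibre of the map out of $x_0$ induced by $\alpha^\pm$. In $\mathcal C_J$ these objects are

$$n^+(x)=(0\to x\xleftarrow{\ \mathrm{id}\ }x),\qquad n^-(x)=(x\xrightarrow{\ \mathrm{id}\ }x\leftarrow0).$$

In $\mathcal C_I$ they are the diagrams $x\rightrightarrows x$ with arrows $(0,\mathrm{id})$ and $(\mathrm{id},0)$. By construction, $\mathcal C_J\to\mathcal C_I$ carries the former to the latter. Let $\mathcal N^\pm\subset\mathcal C_X$ be the stable subcategory generated by the objects $n^\pm(x)$.

*Step 1: $Q_X$ vanishes on $\mathcal N^+$ and on $\mathcal N^-$.* The spectrum $Q_X(n^\pm(x))$ is the pushout of $0\leftarrow Q(x)\xrightarrow{\rm id}Q(x)$ if $X=J$, and the coequaliser of $0$ and $\mathrm{id}_{Q(x)}$ if $X=I$. Both are zero. Applying this to $x\oplus y$ shows that $B_X(n^+(x),n^+(y))=0$. So $B_X$ vanishes on $\mathcal N^+\times\mathcal N^+$. Then $Q_X$ is exact on $\mathcal N^+$ and vanishes on its generators, so it is zero there. The same argument applies to $\mathcal N^-$.

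*Step 2: the duality exchanges $\mathcal N^+$ and $\mathcal N^-$.* For $\varphi=(a\to c\leftarrow b)$ in $\mathcal C_J$,

$$B_J(\varphi,n^-(x))\simeq\operatorname{cof}\big(\hom(c,Dx)\to\hom(a,Dx)\big)\simeq\hom\big(\varphi,n^+(\Sigma Dx)\big).$$

So $Dn^-(x)\simeq n^+(\Sigma Dx)$ in $\mathcal C_J$. The same holds in $\mathcal C_I$, because $\mathcal C_J\to\mathcal C_I$ is a Poincaré functor.

*Step 3: $\mathcal C_{|X|}$ is the quotient of $\mathcal C_X$ by a hyperbolic subcategory.* Consider the Poincaré functor

$$\mathrm{Hyp}(\mathcal N^+)\to\mathcal C_X,\qquad (u,v)\mapsto u\oplus Dv.$$

By Steps 1 and 2, the spectra $\hom(u,Dv)=B_X(u,v)$ and $\hom(Dv,u)=B_X(Dv,Du)$ vanish, and so does $\Lambda_X(u\oplus Dv)$. Hence this functor is an embedding.

Hermitian functors out of its cofibre are the hermitian functors out of $\mathcal C_X$ that kill every $n^\pm(x)$. By (F2), these correspond to the functors $X\to\mathrm{Fun}^h(\mathcal C,-)$ that invert $\alpha^\pm$. So the cofibre is $\mathcal C_X\to\mathcal C_{|X|}$.

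Since $G(\mathrm{Hyp}\,\mathcal N^+)=0$, the claim follows from (F4). ∎

## 5. The fibre sequence and part (i)

**Proposition 5.** *Let $M,G\colon\mathcal P\to\mathrm{Sp}$. If $M$ is bounded above and preserves finite products, and $G$ is Karoubi-localising, then $\operatorname{nat}(M,G)=0$.*

*Proof.* The fibre $G'$ of $G\to(G^{\rm hyp})^{hC_2}$ is Karoubi-localising and bordism invariant, by (F4) and (F5). So $\operatorname{nat}(M,G')=0$ by Lemmas 1 and 4.

The adjunction $U\dashv\mathrm{Hyp}$ and Lemma 2 give

$$\operatorname{nat}(M,G^{\rm hyp})\simeq\operatorname{nat}(M\circ\mathrm{Hyp},\,G\circ\mathrm{Hyp})=0.$$

Hence $\operatorname{nat}(M,(G^{\rm hyp})^{hC_2})=0$ as well. ∎

We will use the following consequence repeatedly.

> (∗) Let $F\to F'$ be a map from an additive functor to a Karoubi-localising functor. If its cofibre is bounded above, then $F'$ is the initial Karoubi-localising functor under $F$.

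### The involution on $\mathbb K$

Regard $K$ and $\mathbb K$ as functors on $\mathcal P$, and put $R=\operatorname{cof}(K\to\mathbb K)$. By (F7), $R$ is $0$-truncated, and $R(\mathcal C)$ is $(-1)$-truncated if $\mathcal C$ is idempotent complete. By (∗), $\mathbb K$ is the initial Karoubi-localising functor under $K$. So the $C_2$-action on $K$ extends uniquely to $\mathbb K$.

Consider the equivariant map $C_{2+}\otimes\mathbb K(\mathcal A)\to\mathbb K(\mathrm{Hyp}\,\mathcal A)$ induced by the first factor. Its cofibre is Karoubi-localising in $\mathcal A$. It is also bounded above, because $R$ is and the corresponding map for $K$ is an equivalence. By Lemma 2 the identity of this cofibre is null, so the map is an equivalence. Therefore the Karoubi-localising functor $\mathbb K^{tC_2}$ is bordism invariant.

**Proposition 6.** *There is a cartesian square*

$$
\begin{array}{ccc}
L&\longrightarrow&L^{\langle-\infty\rangle}\\
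{\scriptstyle\Xi}\downarrow\ \ &&\downarrow\\
K^{tC_2}&\longrightarrow&\mathbb K^{tC_2}
\end{array}
$$

*with the canonical horizontal maps. The functor $L^{\langle-\infty\rangle}$ is Karoubi-localising and bordism invariant.*

*Proof.* Both $R$ and $R^{hC_2}$ are bounded above, so $T^\infty$ kills them by Lemma 1. The operator $T^\infty$ preserves colimits. It therefore also kills $R_{hC_2}$, and hence $R^{tC_2}$. With Lemma 4 we get equivalences of functors under $K^{tC_2}$:

$$T^\infty(K^{tC_2})\xrightarrow{\ \simeq\ }T^\infty(\mathbb K^{tC_2})\xleftarrow{\ \simeq\ }\mathbb K^{tC_2}.$$

Take as our square the naturality square of $\mathrm{id}\to T^\infty$ at $\Xi$. On vertical fibres it induces $\Phi\to T^\infty\Phi$, which is an equivalence by Lemmas 3 and 4.

So the square is cartesian, and there is a fibre sequence $\Phi\to L^{\langle-\infty\rangle}\to\mathbb K^{tC_2}$. Its outer terms are Karoubi-localising and bordism invariant, hence so is its middle term. ∎

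### Existence of $\mathbb{GW}$

Define

$$\mathbb{GW}=L^{\langle-\infty\rangle}\times_{\mathbb K^{tC_2}}\mathbb K^{hC_2},$$

and let $\mathrm{bord}$ be the first projection. This functor is Karoubi-localising.

The pullback description of $GW$ in (F6) gives a map $GW\to\mathbb{GW}$ compatible with $L\to L^{\langle-\infty\rangle}$. By Proposition 6,

$$\operatorname{cof}(L\to L^{\langle-\infty\rangle})\simeq R^{tC_2},\qquad \operatorname{cof}(GW\to\mathbb{GW})\simeq R^{hC_2}.\tag{1}$$

The spectrum $R(\mathcal C^\natural)^{hC_2}$ is $(-1)$-truncated. Hence

$$\Omega^\infty GW(\mathcal C^\natural)\simeq\Omega^\infty\mathbb{GW}(\mathcal C^\natural)\simeq\Omega^\infty\mathbb{GW}(\mathcal C),$$

as required.

### Proof of (i)

Let $G$ be Karoubi-localising. By Proposition 5, $\operatorname{nat}(-,G)$ vanishes on $R$ and on $R^{hC_2}$. It then vanishes on the colimit $R_{hC_2}$, and so on $R^{tC_2}$. By (1),

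$$\operatorname{nat}(\mathbb{GW},G)\simeq\operatorname{nat}(GW,G),\qquad \operatorname{nat}(L^{\langle-\infty\rangle},G)\simeq\operatorname{nat}(L,G).$$

By (F6), the first spectrum is $\operatorname{nat}(\mathbb S[\mathrm{Pn}],G)$. So is the second if $G$ is bordism invariant. ∎

### Uniqueness of $\mathbb{GW}$

Let $G$ be Karoubi-localising, with an equivalence $e\colon\Omega^\infty\mathbb{GW}\simeq\Omega^\infty G$. By (i) there is an essentially unique $f\colon\mathbb{GW}\to G$ such that $\Omega^\infty f$ and $e$ agree on $\mathrm{Pn}$. By (F6) they then agree on $\Omega^\infty GW$. Evaluating on idempotent completions gives $\Omega^\infty f\simeq e$.

The cofibre of $f$ is thus bounded above, and $f$ is an equivalence by (∗). So our $\mathbb{GW}$, with its map from $\mathbb S[\mathrm{Pn}]$, is the functor defined in [IV].

### Proof of the fibre sequence

The equivariant map $K\simeq GW^{\rm hyp}\to\mathbb{GW}^{\rm hyp}$ has Karoubi-localising target, and its cofibre is bounded above by (1). By (∗), it identifies $\mathbb{GW}^{\rm hyp}$ with $\mathbb K$, equivariantly. So (F5) gives a fibre sequence

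$$\mathbb K_{hC_2}\xrightarrow{\ \mathrm{hyp}\ }\mathbb{GW}\longrightarrow\mathbb{GW}^{\rm bord}.$$

Its third term is Karoubi-localising, because the first two are. By (F5) and part (i) for $\mathbb{GW}$, it is the initial Karoubi-localising, bordism invariant functor under $\mathbb S[\mathrm{Pn}]$. By part (i) for $L^{\langle-\infty\rangle}$, the map $\mathbb{GW}^{\rm bord}\to L^{\langle-\infty\rangle}$ induced by $\mathrm{bord}$ is therefore an equivalence. ∎

**Remark.** One can also start the decoration tower from $L((-)^\natural)$, as in the introduction of [IV]. The colimit is the same. Indeed, by Lemma 3 the cofibre of $L\to L((-)^\natural)$ is the Tate construction on the $0$-truncated functor $K((-)^\natural)/K$. As in Proposition 6, $T^\infty$ kills it.

## 6. Part (ii)

Let $(\mathcal K,V)$ be one of the following two pairs:

* the class of Karoubi-localising functors, with $V=\mathbb{GW}$;
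* the class of Karoubi-localising, bordism invariant functors, with $V=L^{\langle-\infty\rangle}$.

**Lemma 7.** *If $G\in\mathcal K$ and $\mathcal C\in\mathcal P$, then $G(\mathcal C\otimes-)\in\mathcal K$.*

*Proof.* We use (F3). The functor $\mathcal C\otimes-$ preserves cofibres, since it is a left adjoint. It preserves embeddings, since the conditions on $\hom$ and $\Lambda$ can be checked on the generators $x\otimes y$. Density can also be checked on these generators, so it preserves Karoubi equivalences. Finally, it preserves hyperbolic categories. Now apply (F4) and (F5). ∎

**Proof of (ii).** Pass to a universe in which $\mathcal P$ is small, and let $\widehat{\mathrm{Sp}}\supset\mathrm{Sp}$ be its category of spectra. Under Day convolution, $\mathcal M=\mathrm{Fun}(\mathcal P,\widehat{\mathrm{Sp}})$ is stable and presentably symmetric monoidal in that universe. Its commutative algebras are the lax symmetric monoidal functors [G], [HA, §2.2.6].

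The functors $y(\mathcal C)=\mathbb S[\mathrm{Map}(\mathcal C,-)]$ generate $\mathcal M$ under shifts and colimits. The unit of $\mathcal M$ is $\mathbb S[\mathrm{Pn}]$, and

$$y(\mathcal C)\otimes y(\mathcal C')\simeq y(\mathcal C\otimes\mathcal C'),\qquad \operatorname{nat}(y(\mathcal C)\otimes F,G)\simeq\operatorname{nat}(F,G(\mathcal C\otimes-)).$$

Let $N$ be the cofibre of $\mathbb S[\mathrm{Pn}]\to V$. The objects $y(\mathcal C)\otimes N$ generate a tensor ideal under shifts and colimits. Let $\mathcal M'\subset\mathcal M$ be its right orthogonal. By [HA, 2.2.1.9], $\mathcal M'$ is a symmetric monoidal localisation of $\mathcal M$. Its commutative algebras form the full subcategory of those commutative algebras of $\mathcal M$ whose underlying object lies in $\mathcal M'$.

For $G\in\mathcal K$, Lemma 7 and part (i) give

$$\operatorname{nat}(y(\mathcal C)\otimes N,G)\simeq\operatorname{nat}(N,G(\mathcal C\otimes-))=0.$$

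So $\mathcal K\subset\mathcal M'$, and in particular $V\in\mathcal M'$. Here part (i) is applied only to functors with values in small spectra.

Since $N$ lies in the ideal, the map $\mathbb S[\mathrm{Pn}]\to V$ exhibits $V$ as the localisation of the unit. Thus $V$ is the unit of $\mathcal M'$, and it underlies the initial commutative algebra of $\mathcal M'$ [HA, §3.2.1].

The lax symmetric monoidal functors $\mathcal P\to\mathrm{Sp}$ whose underlying functor is in $\mathcal K$ form a full subcategory of $\mathrm{CAlg}(\mathcal M')$. This subcategory contains $V$, so $V$ is initial in it. This completes the proof of the theorem. ∎
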